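\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\A{{\mathcal{A}}}
\newcommand\B{{\mathcal{B}}}
\newcommand\E{{\mathcal{E}}}
\newcommand\G{{\mathcal{G}}}
\newcommand\N{{\mathbb{N}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\PP{{\mathbb{P}}}
\newcommand\EE{{\mathbb{E}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\begin{document}

\title{The order of magnitude of the $t$-gaps in product sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_1<b_2<\cdots$ be the products of $m$ terms of a sequence of upper
asymptotic density greater than $\alpha$. Continuing work on a question of
S\'ark\"ozy, we find the order of magnitude in $t$ of the best bound for
$\liminf(b_{n+t}-b_n)$, for every $m\ge2$ and every $\alpha$. For $m=2$ it is
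\[
t\,(\log t)^{\log 4-1}\,4^{u\sqrt{\log\log t}}\,\sqrt{\log\log t},
\]
where $u$ is the number that a standard normal variable exceeds with
probability $\alpha$. We also prove the uniform bound
$(t\alpha^{-m})^{1+\epsilon}$, in which both exponents are optimal. For $m=2$
and $t\ge2$ the previous bound was $t^2\alpha^{-4}$.

We also treat a related question about arithmetic progressions of bounded
difference in product sequences.
\end{abstract}
\maketitle

\section{Introduction}

For an infinite set $\A$ of positive integers, write $\underline d(\A)$ and
$\overline d(\A)$ for the lower and upper limits of $|\A\cap[1,N]|/N$. Write
$d^*(\A)$ for the upper Banach density, that is, the upper limit of
$|\A\cap I|/|I|$ over intervals $I$ of growing length. Fix $m\ge2$, and let
\[
\B=\A^m=\{a_1\cdots a_m:\ a_i\in\A\}=\{b_1<b_2<\cdots\}.
\]
S\'ark\"ozy \cite[Problem 22]{sarkozy} asked whether, for $m=2$ and
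$\underline d(\A)>\alpha$, the gap $b_{n+1}-b_n$ is infinitely often below a
bound depending only on $\alpha$. We study the quantitative form of his question
for any number of factors and any number of consecutive terms.

\begin{question}\label{q1}
How large is
\[
c_m(\alpha,t)=\sup_{\overline d(\A)>\alpha}\ \liminf_{n\to\infty}\,(b_{n+t}-b_n)\,?
\]
\end{question}

The difficulty lies in the uniformity in $\A$. Although $\B$ contains a dilate
of $\A$, its upper density can be arbitrarily small in terms of $\alpha$
\cite{berczi}.

The earlier results concern $m=2$. B\'erczi \cite{berczi} answered
S\'ark\"ozy's question with the bound $\alpha^{-4}$, and S\'andor \cite{sandor}
proved $c_2(\alpha,1)\ll\alpha^{-3}$. Cilleruelo, Ramana and Ramar\'e
\cite{crr} obtained $c_2(\alpha,1)\ll_\epsilon\alpha^{-2-\epsilon}$ from a lower
bound for quotient sets. Cilleruelo and L\^e \cite{cl} considered the $t$-gaps
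and proved $c_2(\alpha,t)\ll t^2\alpha^{-4}$. They needed only $d^*(\A)>\alpha$,
and showed that under this hypothesis their bound is optimal for $t\ge2$. We
know of no better bound for $t\ge2$ under S\'ark\"ozy's hypothesis, and of no
earlier proof that $c_m(\alpha,1)$ is finite for all $m$.

\smallskip

We determine the order of magnitude of $c_m(\alpha,t)$ whenever $\alpha$ is
bounded away from $1$ and is at least a fixed negative power of $\log t$. The
answer is governed by the Poisson law. Throughout the paper
\[
L=\log\log 16t,\qquad \pi_j=e^{-L}\frac{L^j}{j!},\qquad T(j)=\PP(X\ge j),
\]
where $X$ is a Poisson variable of mean $L$. Note that $L>1$.

\begin{theorem}\label{t1}
Let $K\ge2$, $t\ge1$ and $(\log16t)^{-K}\le\alpha\le1-1/K$. Let $k$ be the
largest integer with $T(k)>\alpha$. If $\overline d(\A)>\alpha$, then
\[
b_{n+t}-b_n\ll_{m,K}\frac{t}{T(mk)}\qquad\text{infinitely often.}
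\]
\end{theorem}

\begin{theorem}\label{t2}
With $K,t,\alpha,k$ as in Theorem \ref{t1}, there is a periodic set $\A$ of
density greater than $\alpha$ for which
\[
b_{n+t}-b_n\gg_{m,K}\frac{t}{T(mk)}\qquad\text{for all }n.
\]
\end{theorem}

Since the extremal sets are periodic, the answer is the same for lower density
as for upper density. For fixed $\alpha$ it takes the following form.

\begin{corollary}\label{cor}
Let $0<\alpha<1$, and define $u$ by
$\frac1{\sqrt{2\pi}}\int_u^\infty e^{-x^2/2}\,dx=\alpha$. For $t\ge3$,
\[
c_m(\alpha,t)\asymp_{m,\alpha}
t\,(\log t)^{m\log m-m+1}\;m^{mu\sqrt{\log\log t}}\,\sqrt{\log\log t}.
\]
\end{corollary}

The next two theorems treat smaller densities.

\begin{theorem}\label{t3}
Let $\epsilon>0$, $t\ge1$ and $\alpha=(\log16t)^{-y}$, where
$y\ge y_0(m,\epsilon)$. If $\overline d(\A)>\alpha$, then
\[
b_{n+t}-b_n\le t\,\alpha^{-m-(m\log m+\epsilon)/\log y}
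\qquad\text{infinitely often.}
\]
\end{theorem}

\begin{theorem}\label{t4}
With $\epsilon,t,\alpha,y$ as in Theorem \ref{t3}, suppose that
$t\ge\alpha^{-5m}$. There is a periodic set $\A$ of density greater than
$\alpha$ for which
\[
b_{n+t}-b_n\ge t\,\alpha^{-m-(m\log m-\epsilon)/\log y}\qquad\text{for all }n.
\]
\end{theorem}

As $c_m(\alpha,t)$ is non-increasing in $\alpha$, Theorem \ref{t3} gives
\begin{equation}\label{uniform}
c_m(\alpha,t)\ll_{m,\epsilon}t\,(\log16t)^{C(m,\epsilon)}\,\alpha^{-m-\epsilon}
\qquad(0<\alpha<1,\ t\ge1).
\end{equation}
The multiples of an integer show that $c_m(\alpha,t)\gg_m t\alpha^{-m}$. So for
$m=2$ the exponents $2$ and $-4$, which are optimal for Banach density, become
$1$ and $-2$ for asymptotic density. Theorem \ref{t4} shows that the factor
$\alpha^{-\epsilon}$ in \eqref{uniform} cannot be replaced by a power of
$\log(2/\alpha)$ uniformly in $t$. We do not decide whether it can be removed
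for fixed $t$. For $m=2$ and $t=1$, the bound \eqref{uniform} is that of
\cite{crr}.

\smallskip

The earlier proofs apply the pigeonhole principle to differences, sums or
quotients of terms of $\A$. We instead choose at random a product of $m-1$ terms
of $\A$ for each of many shifts $x_i$, and force it to divide $n+x_i$. Each
cofactor is then confined to a sparse progression, but on average over the
choices it is equidistributed, so it lands in $\A$ with the expected
probability. This leaves a counting problem about the small primes.

Weighting $n$ so that many of its shifts are simultaneously favourable is an
idea from the work on gaps between primes \cite{gpy,maynard}. The second moment
we use is a simple instance of Linnik's dispersion method \cite{linnik}.
Counting prime factors to make a product set thin goes back to Erd\H{o}s
\cite{erdos}; see also \cite{hhp,klp}.

\smallskip

\textbf{Notation.} Implied constants may depend on $m$, and in the proofs of
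Theorems \ref{t1} and \ref{t2} also on $K$. The letter $p$ denotes a prime. An
integer is $z$-smooth if it has no prime factor greater than $z$. The $z$-smooth
part of a nonzero integer is its largest positive $z$-smooth divisor. We write
$\tau_m(n)$ for the number of ordered factorizations of $n$ into $m$ factors,
and we use $\tau_m(ab)\le\tau_m(a)\tau_m(b)$ and $\tau_m^q\le\tau_{m^q}$. A set
is periodic if membership depends only on the residue class to some modulus.

\section{Proof of the results}

Suppose that $\overline d(\A)>\alpha$. Splitting $[1,N]$ into dyadic intervals
shows that $\limsup|\A\cap(N,2N]|/N>\alpha$. By a diagonal argument there is a
sequence $\mathcal N$ tending to infinity such that the limit
\[
f(\E)=\lim_{N\in\mathcal N}\frac{|\A\cap\E\cap(N,2N]|}{|\E\cap(N,2N]|}
\]
exists for every nonempty periodic set $\E$, and $f(\Z)>\alpha$. All our upper
bounds rest on the following lemma. It is essential that $z$ need only be
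polynomially large in $\ell$.

\begin{lemma}\label{main}
Let $0<\delta\le1$, $\ell\ge1$ and $z\ge150m^2\ell^2\delta^{-5}$, and let $W$ be
a positive $z$-smooth integer. Let $x_1,\dots,x_\ell$ be distinct integers whose
differences are $z$-smooth. For each $i$ let $r_{i,2},\dots,r_{i,m}$ be positive
integers with
\[
f(r_{i,j}+W\Z)\ge\delta\qquad(2\le j\le m).
\]
Let $r_i$ be their product and $s_i$ the $z$-smooth part of $r_i$. Suppose that
$s_i\prod_{p\le z}p$ divides $W$ and that
\[
\Gamma_i=\{a\in\Z:\ ar_i\equiv x_i\ (\mathrm{mod}\ W)\}
\]
is nonempty, so that it is a residue class modulo $W/s_i$. If
\[
\Sigma=\sum_{i=1}^{\ell}\Big(f(\Gamma_i)-\frac\delta2\Big)>0,
\]
then for infinitely many $n$ at least $2^{-m-1}\Sigma$ of the numbers $n+x_i$
belong to $\B$.
\end{lemma}

\begin{proof}
Take $M\in\mathcal N$ large in terms of all the data. Choose integers $a_{i,j}$
independently, with $a_{i,j}$ uniform in $\A\cap(M,2M]\cap(r_{i,j}+W\Z)$. Each
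of these sets has at least $\delta M/2W$ elements. Hence, for $(d,W)=1$ and any
$c$,
\begin{equation}\label{class}
\PP\big(a_{i,j}\equiv c\ (\mathrm{mod}\ d)\big)
\le\frac2\delta\Big(\frac1d+\frac WM\Big),
\qquad \PP(d\mid a_{i,j})\le\frac{6W}{\delta d}.
\end{equation}
The second bound follows from the first, since the probability is zero for
$d>2M$. Two independent variables of this kind share a prime factor greater than
$z$ with probability at most
\begin{equation}\label{coprime}
\sum_{z<p\le2M}\frac4{\delta^2}\Big(\frac1p+\frac WM\Big)^2\le\frac9{\delta^2z}.
\end{equation}
Put $\eta=9m^2\ell^2/\delta^2z$, so that $\eta\le0.06\,\delta^3$.

Let $B_i=a_{i,2}\cdots a_{i,m}$. Then $B_i\equiv r_i\pmod W$, and $B_i=s_iD_i$
with $(D_i,W)=1$. Let $\G$ be the event that $D_1,\dots,D_\ell$ are pairwise
coprime. By \eqref{coprime}, $\PP(\G)\ge1-\eta$. Define
\[
\Psi(n)=\EE\big[\mathbf 1_\G\,WD_1\cdots D_\ell\,
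\mathbf 1(W\mid n,\ D_j\mid n+x_j\text{ for all }j)\big].
\]
With $Q_i=\prod_{j\ne i}D_j$, define also
\[
\psi_i(a)=\EE\big[\mathbf 1_\G\,Q_i\,
\mathbf 1\big(aB_i\equiv x_i-x_j\ (\mathrm{mod}\ D_j)\text{ for all }j\ne i\big)\big].
\]
These functions are periodic and nonnegative, and each has mean value $\PP(\G)$
by the Chinese remainder theorem. Moreover $\psi_i$ has a period coprime to $W$.
Writing $\langle\cdot\rangle$ for the mean value, we claim that
\begin{equation}\label{variance}
\big\langle(\psi_i-1)^2\big\rangle\le\delta^2/4.
\end{equation}

We may assume that $\ell\ge2$. Fix $i$ and write $B=B_i$, $Q=Q_i$. On $\G$ the
congruences defining $\psi_i$ say that $aB\equiv c\pmod Q$, where $c$ depends
only on the $D_j$ with $j\ne i$. Both $B$ and $c$ are coprime to $Q$; for $c$
this is because the numbers $x_i-x_j$ are $z$-smooth. Denote an independent copy
of all the variables by a dash, and put $g=\gcd(Q,Q')$. Then
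\[
\langle\psi_i^2\rangle=\EE\big[\mathbf 1_{\G\cap\G'}\,g\,
\mathbf 1\big(c'B\equiv cB'\ (\mathrm{mod}\ g)\big)\big].
\]
Condition on every variable except $a_{i,2}$. This determines $g,c,c',B'$ and
$B/a_{i,2}$. On $\G\cap\G'$ the number $c'B/a_{i,2}$ is coprime to $g$, so the
congruence confines $a_{i,2}$ to one class modulo $g$. By \eqref{class},
\[
\langle\psi_i^2\rangle\le1+\frac2\delta\,\PP(g>1)+\frac{2W}{\delta M}\,\EE g.
\]
Here $\PP(g>1)\le\eta$ by \eqref{coprime}. Put $\kappa=(m-1)(\ell-1)$. If
$d\mid Q$, then $d$ is a product of divisors of the $\kappa$ variables that make
up $Q$. So \eqref{class} gives
$\PP(d\mid Q)\le(6W/\delta)^\kappa\tau_\kappa(d)/d$, and
\[
\EE g\le\sum_d d\,\PP(d\mid Q)^2
\le\Big(\frac{6W}\delta\Big)^{2\kappa}
\sum_{d\le(2M)^\kappa}\frac{\tau_\kappa(d)^2}d=o(M)
\]
as $M\to\infty$. Therefore
$\langle(\psi_i-1)^2\rangle\le2\eta/\delta+2\eta+o(1)\le0.24\,\delta^2+o(1)$.
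This proves \eqref{variance} for large $M$.

Now fix $M$ and let $N\to\infty$ in $\mathcal N$. Put $N'=NM^{m-1}$ and
$I=(N'/2,2^{m+1}N']$. Suppose that $a\in\A\cap\Gamma_i\cap(N,2N]$ satisfies the
congruences defining $\psi_i$. Then $n=aB_i-x_i$ lies in $I$, satisfies the
conditions defining $\Psi$, and has $n+x_i\in\B$. Since
$WD_1\cdots D_\ell=(W/s_i)B_iQ_i$ and $B_i\ge M^{m-1}$, we obtain
\[
\sum_{n\in I}\Psi(n)\mathbf 1_\B(n+x_i)
\ge M^{m-1}\frac W{s_i}\sum_{a\in\A\cap\Gamma_i\cap(N,2N]}\psi_i(a).
\]
As $\psi_i$ has a period coprime to $W$, the mean of $|\psi_i-1|$ on $\Gamma_i$
equals its mean on $\Z$. This is at most $\delta/2$ by \eqref{variance}. So the
right-hand side is at least $N'(f(\Gamma_i)-\delta/2-o(1))$. Summing over $i$,
\[
\sum_{n\in I}\Psi(n)\,|\{i:\ n+x_i\in\B\}|\ge(\Sigma-o(1))N'.
\]
On the other hand $\sum_{n\in I}\Psi(n)\le(2^{m+1}-\frac12+o(1))N'$. Hence $I$
contains an $n$ of the required kind for every large $N\in\mathcal N$.
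\end{proof}

Given $z$, put $\Pi=\prod_{p\le z}(1-1/p)$. For a positive $z$-smooth $s$, let
$\E_s$ be the set of integers with $z$-smooth part $s$. It is periodic, of
density $\mu(s)=\Pi/s$. Thus $\mu$ is a probability measure on the $z$-smooth
positive integers, under which the exponents of the different primes are
independent. Put $w(s)=f(\E_s)$. Finitely many of the sets $\E_s$ cover all
integers except a set of arbitrarily small density, so
\begin{equation}\label{mass}
\sum_s\mu(s)w(s)=f(\Z)>\alpha.
\end{equation}

\begin{lemma}\label{window}
Let $S$ be a set of $z$-smooth positive integers such that no integer has more
than $\Delta$ representations as an ordered product of $m$ elements of $S$.
Suppose that
\[
\sigma=\sum_{s\in S}\mu(s)w(s)>0
\qquad\text{and}\qquad z\ge150m^2H^2(3/\sigma)^{5m}.
\]
Then infinitely many intervals of $H$ consecutive integers contain
$\gg H\sigma^m/(\Delta\Pi^{m-1})$ elements of $\B$.
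\end{lemma}

\begin{proof}
Let $V_\delta=\{s\in S:\ w(s)\ge\delta\}$. We have
$\sigma=\int_0^1\mu(V_\delta)\,d\delta$ and
$\int_0^1\delta^{-1/m}\,d\delta\le2$. So there is $\delta\in(0,1]$ for which
$V=V_\delta$ satisfies $\delta\mu(V)^m\ge(\sigma/3)^m$. In particular
$\delta\ge(\sigma/3)^m$. The product set $V^m$ satisfies
\begin{equation}\label{prod}
\delta\mu(V^m)\ge\frac{\delta\,\Pi}\Delta\Big(\sum_{s\in V}\frac1s\Big)^m
\ge\frac{(\sigma/3)^m}{\Delta\Pi^{m-1}}.
\end{equation}

Choose a finite set $U\subset V^m$ with $\mu(U)\ge\mu(V^m)/2$, and a $z$-smooth
$W$ divisible by $s\prod_{p\le z}p$ for every $s\in U$. For $s\in U$ fix a
factorization $s=s^{(1)}\cdots s^{(m)}$ with factors in $V$. Each $\E_{s^{(j)}}$
is a union of classes modulo $W$. So for $j\ge2$ we can choose a positive
$r^{(j)}\in\E_{s^{(j)}}$ with $f(r^{(j)}+W\Z)\ge\delta$. For $x\in\E_s$ put
\[
\Gamma(x)=\{a:\ ar^{(2)}\cdots r^{(m)}\equiv x\ (\mathrm{mod}\ W)\}.
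\]
As $x$ runs over the classes modulo $W$ in $\E_s$, the sets $\Gamma(x)$ form a
partition of $\E_{s^{(1)}}$ into classes modulo $Ws^{(1)}/s$. Hence the mean of
$f(\Gamma(x))$ over $x\in\E_s$ is $w(s^{(1)})\ge\delta$.

Let $\gamma(x)=f(\Gamma(x))-\delta/2$ for $x\in\bigcup_{s\in U}\E_s$, and
$\gamma(x)=0$ otherwise. This function has period $W$ and mean at least
$\delta\mu(V^m)/4$. So for some $x$,
\[
\gamma(x+1)+\cdots+\gamma(x+H)\ge H\delta\mu(V^m)/4.
\]
Apply Lemma \ref{main} to those of $x+1,\dots,x+H$ that lie in
$\bigcup_{s\in U}\E_s$. Their differences are $z$-smooth because $H\le z$. The
result follows from \eqref{prod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Here $o(1)$ refers to $y\to\infty$, uniformly in $t$. Note that
$\alpha=e^{-yL}$. Take $z=(16t/\alpha)^{10m}$. Then $\log z\le10m(1+y)e^L$, so
Mertens' theorem gives
\[
\log(1/\Pi)\le L+\log y+O(1)\le2L\log y.
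\]
Let $q$ be the largest integer with $m^q\le y/(\log y)^2$, so that
$q\sim\log y/\log m$. We have
\[
\sum_s\mu(s)\tau_m(s)^q\le\sum_s\mu(s)\tau_{m^q}(s)=\Pi^{1-m^q}
\le\alpha^{-2/\log y}.
\]
Put
\[
\Theta=\big(2\alpha^{-1-2/\log y}\big)^{1/q}=\alpha^{-(\log m+o(1))/\log y},
\qquad S=\{s:\ \tau_m(s)\le\Theta\}.
\]
By Markov's inequality and \eqref{mass}, $\sigma\ge\alpha/2$. We may take
$\Delta=\Theta^m$.

Let $H=\lceil Ct\alpha^{-m}\Theta^m\rceil$, where $C=C(m)$ is large. Since
$\alpha^{-1/\log y}\to\infty$, we have
$H=t\alpha^{-m-(m\log m+o(1))/\log y}$. In particular $H\le t\alpha^{-2m}$, and
the condition on $z$ in Lemma \ref{window} holds. That lemma gives infinitely
many intervals of $H$ consecutive integers containing $t+1$ elements of $\B$.
\end{proof}

To avoid losing unbounded factors in Theorems \ref{t1} and \ref{t2}, we need to
locate certain quantiles to within $O(1)$. The next lemma does this.

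\begin{lemma}\label{shift}
Let $Y$ be Poisson with mean $\lambda$, let $R>1$, and let $x\le(R-1)\lambda$ be
an integer.
\begin{itemize}
\item[i)] There is $r\in[1,R]$ such that $\PP(Y\ge x-j)\le r^j\,\PP(Y\ge x)$ for
all $j\in\Z$.
\item[ii)] If $Z$ is an integer-valued variable independent of $Y$, and $C$ is
an integer with $\EE R^Z\le R^C$, then $\PP(Y+Z\ge x+C)\le\PP(Y\ge x)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\ge0$ the ratio $\PP(Y\ge j)/\PP(Y=j)=\sum_{i\ge0}\lambda^ij!/(j+i)!$
decreases with $j$. It follows that $\log\PP(Y\ge j)$ is concave on $\Z$. So the
inequality in i) holds with $r=\PP(Y\ge x-1)/\PP(Y\ge x)$. This equals $1$ if
$x\le0$, and is at most $1+x/\lambda\le R$ otherwise. By i), the left-hand side
in ii) is at most $\PP(Y\ge x)\,\EE r^{Z-C}$. Finally $\EE r^{Z-C}\le1$ by
Jensen's inequality, since $r=R^\gamma$ with $0\le\gamma\le1$.
\end{proof}

For a finite set $P$ of primes, let $\Omega_P(n)$ count the prime factors of $n$
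in $P$, with multiplicity. Put $\lambda=\sum_{p\in P}1/p$. Under $\mu$ (if the
primes of $P$ are at most $z$), or under natural density, $\Omega_P$ has the
generating function
\begin{equation}\label{gf}
\prod_{p\in P}\frac{1-1/p}{1-x/p}
=e^{\lambda(x-1)}\exp\Big(\sum_{p\in P}\sum_{i\ge2}\frac{x^i-1}{ip^i}\Big).
\end{equation}
Thus $\Omega_P$ is distributed as $Y+Z_0$, where $Y$ is Poisson with mean
$\lambda$ and $Z_0\ge0$ is independent of $Y$. Moreover $\EE R^{Z_0}\ll_R1$ if
the primes of $P$ exceed $2R$.

In Theorems \ref{t1} and \ref{t2} we have
$e^{-KL}<T(k)\le e^{-k}\EE e^X\le e^{2L-k}$ and $\PP(X\le k)\ge1/K$. Using
Chebyshev's inequality for the lower bound, we get
\begin{equation}\label{k}
L-\sqrt{KL}\le k\le(K+2)L.
\end{equation}
In both proofs we take $R=3m(K+2)$.

\begin{proof}[Proof of Theorem \ref{t1}]
If $t$ is bounded then $\alpha\gg1$, and the result follows from
\eqref{uniform}. So let $t$ be large. Take $z=t^3$, so that $1/\Pi\asymp e^L$.
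Choose a constant $p_0\ge2R$ so large that the set $P$ of primes in $(p_0,z]$
has $\lambda=\sum_{p\in P}1/p\le L$. Then $\lambda=L+O(1)$.

Let $s_0$ denote the $p_0$-smooth part of $s$. Put $\theta=4/3$ and
\[
Z_1(s)=\lceil\log\tau_m(s_0)/\log\theta\rceil.
\]
Under $\mu$ this variable is independent of $\Omega_P$. Also $\EE R^{Z_1}\ll1$,
since only boundedly many primes are involved and $\tau_m(p^v)$ is a polynomial
in $v$. By \eqref{gf}, \eqref{k} and Lemma \ref{shift}, there is an integer
$0\le C\ll1$ such that
\[
\mu\{s:\ \Omega_P(s)+Z_1(s)\ge k+2+C\}\le T(k+2).
\]
Put $k_0=k+1+C$. Since $\alpha\ge T(k+1)$, we deduce from \eqref{mass} that
\[
\sum_{\Omega_P(s)+Z_1(s)\le k_0}\mu(s)w(s)\ge T(k+1)-T(k+2)=\pi_{k+1}\gg\pi_k.
\]
Each $s$ in this sum belongs to one of the sets
\[
S_i=\{s:\ \Omega_P(s)=k_0-i,\ \tau_m(s_0)\le\theta^i\},\qquad0\le i\le k_0.
\]
As $\sum\theta^{-i}$ converges, there is an $i$ for which $S=S_i$ has
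$\sigma\gg\theta^{-i}\pi_k$.

Consider the representations of an integer as a product of $m$ elements of $S$.
Its $p_0$-smooth part can be distributed among the factors in at most
$\theta^{mi}$ ways. Its other prime factors can be distributed in at most
$\mathcal M(k_0-i)$ ways, where
\[
\mathcal M(j)=\frac{(mj)!}{j!^m}\asymp m^{mj}(j+1)^{-(m-1)/2}.
\]
Since $k_0+1\le(k_0-i+1)(i+1)$, we may take
$\Delta\ll\theta^{mi}m^{-mi}(i+1)^m\mathcal M(k)$. As $m/\theta^2\ge9/8$, it
follows that
\[
\frac{\sigma^m}{\Delta\Pi^{m-1}}
\gg\Big(\frac m{\theta^2}\Big)^{mi}(i+1)^{-m}\,
\frac{\pi_k^m\,e^{(m-1)L}}{\mathcal M(k)}
\gg e^{-L}\frac{L^{mk}}{(mk)!}=\pi_{mk}.
\]

Let $H=\lceil C't/\pi_{mk}\rceil$ with $C'$ a large constant. By \eqref{k}, both
$H/t$ and $1/\sigma$ are at most $(\log t)^{O(1)}$. So Lemma \ref{window}
applies, and gives infinitely many intervals of $H$ consecutive integers
containing $t+1$ elements of $\B$. Finally $mk\ge3L/2$ by \eqref{k}, whence
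$T(mk)\le3\pi_{mk}$ and $H\ll t/T(mk)$.
\end{proof}

For Theorems \ref{t2} and \ref{t4} we take $\A$ to consist of integers with many
small prime factors, and we count the elements of $\B$ in intervals of length
$t$. Put $g=b_{n+t}-b_n\ge t$. The interval $[b_n,b_{n+t}]$ is covered by at
most $2g/t$ intervals of $t$ consecutive integers. Therefore
\begin{equation}\label{count}
\begin{gathered}
\text{if any $t$ consecutive integers include at most $\beta t$ elements of $\B$,}\\
\text{then $b_{n+t}-b_n\ge t/(2\beta)$ for all $n$.}
\end{gathered}
\end{equation}
We need the count in every interval, however far out it lies. For this reason we
limit the contribution of the larger primes in the next construction.

We shall use the following case of Brun's upper bound sieve
\cite[Theorem 2.2]{hr}. If $x\ge2$ and $P$ is a set of primes not exceeding $x$,
then any interval of length $x$ contains $O(x\exp(-\sum_{p\in P}1/p))$ integers
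with no prime factor in $P$. The implied constant is absolute.

\begin{proof}[Proof of Theorem \ref{t2}]
If $t$ is bounded, then $T(mk)\gg1$ by \eqref{k} and we take $\A=\N$. So let $t$
be large. Choose $j_0=j_0(m)\ge1$ with $m\sum_{j\ge j_0}je^{-j}\le1/4$, and let
$J=\lfloor L/2\rfloor$. Define the blocks of primes
\[
P_j=\{p:\ t^{e^{-j-1}}<p\le t^{e^{-j}}\}\quad(j_0\le j<J),\qquad
P_*=\{p:\ 4R<p\le t^{e^{-J}}\}.
\]
Write $\Omega_j,\Omega_*$ for the corresponding counting functions,
$\lambda_j,\lambda_*$ for the sums of $1/p$ over the blocks, and $\lambda$ for
the total of these sums. By Mertens' theorem,
\[
\lambda_j\le2,\qquad\lambda_*=L/2+O(1),\qquad L-O(1)\le\lambda\le L.
\]
For an integer $0\le C\ll1$ to be chosen, we take the periodic set
\[
\A=\Big\{a\in\N:\ \Omega_*(a)+\sum_{j_0\le j<J}\min(\Omega_j(a),j)\ge k-C\Big\}.
\]

\emph{The density of $\A$.} Let $Y_*,Y_j,Y_0$ be independent Poisson variables
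with means $\lambda_*,\lambda_j,L-\lambda$. Their sum is distributed as $X$. Put
$Y^\flat=\sum_{j_0\le j<J}\min(Y_j,j)$. By \eqref{gf}, the density of $\A$ is at
least $\PP(Y_*+Y^\flat\ge k-C)$.

Let $Z_j$ be a copy of $Y_j\mathbf 1(Y_j>j)$, independent of everything else.
For every $x$ we have
\[
\PP(Y_j\ge x)\le\PP\big(\min(Y_j,j)+Z_j\ge x\big),
\]
using the first summand if $x\le j$ and the second if $x>j$. So $X$ is
stochastically dominated by $Y_*+Y^\flat+Z$, where $Z=Y_0+\sum_jZ_j$. Since
$\EE R^{Z_j}\le1+\sum_{i>j}(2R)^i/i!$, we have $\EE R^Z\ll1$. Choose $C$ with
$\EE R^Z\le R^C$. Condition on $Y^\flat$ and apply Lemma \ref{shift} to $Y_*$,
which is allowed since $k\le(R-1)\lambda_*$. This gives
\[
\alpha<T(k)\le\PP(Y_*+Y^\flat+Z\ge k)\le\PP(Y_*+Y^\flat\ge k-C).
\]
Thus $\A$ has density greater than $\alpha$.

\emph{The elements of $\B$ in an interval.} From now on $j$ runs over all the
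blocks, including $*$. Put $\kappa=m(k-C)$, $c_*=\lceil L^2\rceil\ge\kappa$, and
$c_j=mj$ for the other blocks. Every $n\in\B$ satisfies
\[
\sum_j\min(\Omega_j(n),c_j)\ge\kappa.
\]
If $\Omega_j(n)<c_j$, let $d_j$ be the largest divisor of $n$ composed of primes
of $P_j$. Otherwise let $d_j$ be any divisor of $n$ made of exactly $c_j$ primes
of $P_j$, counted with multiplicity, and call the block \emph{full}. Then
$d=\prod_jd_j$ has at least $\kappa$ prime factors, and $n/d$ has no prime
factor in a block that is not full. Also
\[
\frac{\log d}{\log t}\le\frac14+c_*e^{-J}\le\frac12.
\]
The number $d$ determines which blocks are full, and all the primes involved are
at most $t^{1/2}\le t/d$. By the sieve bound, any $t$ consecutive integers
include
\begin{equation}\label{sieve}
\ll te^{-\lambda}\sum_d\frac1d\prod_{j\text{ full}}e^{\lambda_j}
\end{equation}
elements of $\B$. Here $d$ runs over the integers made of at least $\kappa$
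primes from the blocks, with at most $c_j$ from $P_j$.

Let $G_j(x)=\prod_{p\in P_j}(1-x/p)^{-1}$, and let $g_j$ be its coefficient of
$x^{c_j}$. The sum in \eqref{sieve} is at most the sum of the coefficients of
$x^l$, $l\ge\kappa$, in
\[
\prod_jG_j(x)\big(1+e^{\lambda_j}g_jx^{c_j}\big)=e^{\lambda x}U(x),
\]
where
\[
U(x)=\sum_{i\ge0}U_ix^i
=\exp\Big(\sum_j\sum_{p\in P_j}\sum_{i\ge2}\frac{x^i}{ip^i}\Big)
\prod_j\big(1+e^{\lambda_j}g_jx^{c_j}\big).
\]
The coefficients $U_i$ are nonnegative. All our primes exceed $4R$, so
$g_j(2R)^{c_j}\le G_j(2R)\le e^{4R\lambda_j}$. Therefore
\[
\sum_je^{\lambda_j}g_jR^{c_j}\le\sum_je^{(4R+1)\lambda_j}2^{-c_j}\ll1,
\]
and so $U(R)\ll1$. Recall that $L-O(1)\le\lambda\le L$ and $mk\le(R-1)L$. By
part i) of Lemma \ref{shift}, the expression \eqref{sieve} is
\[
\ll t\sum_{i\ge0}U_i\,T(mk-mC-i)\le t\,T(mk)\,R^{mC}U(R)\ll t\,T(mk).
\]
The theorem follows from \eqref{count}.
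\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $K$ large in terms of $\alpha$, Theorems \ref{t1} and \ref{t2} apply for all
$t$. We may suppose that $t$ is large. The Berry--Esseen theorem shows that
$T(j)$ differs by $O(L^{-1/2})$ from the normal tail at $(j-L)/\sqrt L$. Hence
$k=L+u\sqrt L+O_\alpha(1)$. By Stirling's formula,
\begin{align*}
\frac1{T(mk)}\asymp\frac1{\pi_{mk}}
&\asymp\sqrt L\,\exp\Big(L-mk+mk\log\frac{mk}L\Big)\\
&=\sqrt L\,\exp\big((m\log m-m+1)L+(mu\log m)\sqrt L+O_\alpha(1)\big).
\end{align*}
It remains to note that $L=\log\log t+O(1/\log t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Fix a small $\eta>0$. Again $o(1)$ refers to $y\to\infty$. The hypothesis says
that $\log t\ge5myL$, so $L\to\infty$ as well. Put
\[
k=\Big\lfloor\frac{(1-\eta)yL}{\log y}\Big\rfloor,\qquad
P=\{p:\ k^2<p\le t^{1/(mk)}\},\qquad\lambda=\sum_{p\in P}\frac1p.
\]
Then $L=o(k)$ and $\lambda\le L$. We claim that
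\begin{equation}\label{lambda}
\lambda\ge\max\Big(\frac12,\frac L{6\log y}\Big).
\end{equation}
By Mertens' theorem, $\lambda\ge\log\big(\log t/(2mk\log k)\big)-o(1)$. If
$y\le e^{L/3}$, then $2mk\log k\le e^{L/2}$ and so $\lambda\ge L/3$. Otherwise
$L<3\log y$, so that $k\le3y$ and $k\log k\le yL$. Then
$\lambda\ge\log(5/2)-o(1)\ge1/2$. In both cases \eqref{lambda} follows.

Let $\A_1=\{a\in\N:\ \Omega_P(a)\ge k\}$. By \eqref{gf} its density is at least
$\alpha_1=e^{-\lambda}\lambda^k/k!$. By \eqref{lambda} we have $k/\lambda\le6y$,
so
\[
\alpha_1\ge e^{-L}(6y)^{-k}=\alpha^{1-\eta+o(1)}\ge2\alpha.
\]
Every element of $\A_1^m$ has a divisor $d\le t$ made of exactly $mk$ primes of
$P$. Such a $d$ has at most $2t/d$ multiples among $t$ consecutive integers.
Take $x=mk/\lambda$, so that $x\le2mk\le k^2/2$. Summing over these $d$,
\[
\sum_d\frac1d\le x^{-mk}\prod_{p\in P}\Big(1-\frac xp\Big)^{-1}
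\le x^{-mk}\exp\Big(mk+x^2\sum_{p>k^2}\frac1{p^2}\Big)
\ll\Big(\frac{e\lambda}{mk}\Big)^{mk}.
\]
Now $(e\lambda/k)^k\le ek\,e^L\alpha_1=e^{o(k)}\alpha_1$. By \eqref{count},
every $t$-gap of $\A_1^m$ is at least $t\alpha_1^{-m}m^{(m-o(1))k}$.

Finally let $q=\lfloor\alpha_1/2\alpha\rfloor\ge\alpha_1/4\alpha$ and
$\A=\{qa:\ a\in\A_1\}$. This periodic set has density at least $2\alpha$. The
gaps are multiplied by $q^m$, so
\[
b_{n+t}-b_n\ge t\alpha^{-m}m^{(m-o(1))k}
=t\,\alpha^{-m-(1-\eta-o(1))m\log m/\log y}.
\]
Taking $\eta$ small in terms of $m$ and $\epsilon$ completes the proof.
\end{proof}

\section{A related question}

One can also ask which patterns of bounded size must recur in $\B$. Lemma
\ref{main} allows us to place the shifts in a single residue class, and this
gives arithmetic progressions of any length.

\begin{theorem}\label{t5}
For $0<\alpha<1$ and $k\ge3$ there is $C=C(m,\alpha,k)$ with the following
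property. If $\overline d(\A)>\alpha$, then $\B$ contains infinitely many
$k$-term arithmetic progressions with common difference between $1$ and $C$.
\end{theorem}

\begin{proof}
Put $\delta=\alpha/2$. By Szemer\'edi's theorem \cite{szemeredi} there is $\ell$
such that every subset of $\{1,\dots,\ell\}$ with at least $2^{-m-2}\delta\ell$
elements contains a $k$-term progression. Let $z=150m^2\ell^2\delta^{-5}$.
Choose a finite set $V$ of $z$-smooth integers with $\mu(V)\ge1-\alpha/2$, and
put $W=\prod_{s\in V}s^m\prod_{p\le z}p$. None of these choices depends on $\A$.

By \eqref{mass}, some $s\in V$ has $w(s)\ge\delta$. Use the factorization
$s^m=s\cdots s$ as in the proof of Lemma \ref{window}. It gives $x\in\E_{s^m}$
with $f(\Gamma(x))\ge\delta$. The numbers $x_i=x+iW$, $1\le i\le\ell$, have
$z$-smooth differences, and Lemma \ref{main} applies to them with
$\Sigma\ge\delta\ell/2$. So for infinitely many $n$ at least
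$2^{-m-2}\delta\ell$ of the numbers $n+x+iW$ lie in $\B$. We may take
$C=\ell W$.
\end{proof}

Banach density behaves quite differently here. As in \cite{cl}, let
\[
\A=\bigcup_{n\ge1}\big(x_n+\{1,\dots,n\}\big),
\]
where $x_1$ exceeds a given number $C$ and $x_n$ grows sufficiently fast. Then
$d^*(\A)=1$. Suppose that two products of $m$ terms differ by a nonzero amount
at most $C$, and that the $n$th block is the last one they use. Their difference
is the value at $x=x_n$ of a polynomial
\[
c\prod_{i\le r}(x+u_i)-c'\prod_{i\le r'}(x+u_i'),
\]
whose coefficients are bounded in terms of $m$, $n$ and $x_{n-1}$. The growth of
$x_n$ forces this polynomial to be constant, so $r=r'$ and $c=c'$. Then $c$
divides the difference, so $c<x_1$ and $r=m$.

For $m=2$ this means that $u_1+u_2=u_1'+u_2'=v$, say. Since
\[
4(x_n+u_1)(x_n+u_2)=(2x_n+v)^2-(u_1-u_2)^2,
\]
a four-term progression in $\B$ with difference at most $C$ would give four
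distinct squares in arithmetic progression. By the theorem of Fermat and Euler
there are none. So Theorem \ref{t5} is false for Banach density.

For general $m$, the numbers $u_i$ and $u_i'$ form an ideal solution of size $m$
of the Prouhet--Tarry--Escott problem. Thus any bound for $\liminf(b_{n+1}-b_n)$
in terms of $m$ and $d^*(\A)$ alone would imply that such solutions exist. To
our knowledge they have been found only for $m\le10$ and $m=12$; see
\cite[Chapter 11]{borwein}.

We end with two questions that our argument does not answer. The first concerns
the range left open by Theorem \ref{t4}. The second arises because one of the
factors in Lemma \ref{main} is much larger than the others.

\begin{question}
Is $c_m(\alpha,t)\ll_{m,t}\alpha^{-m}$ for all $m\ge2$ and $t\ge1$?
\end{question}

\begin{question}
Let $\A\subset\{1,\dots,N\}$ have at least $\alpha N$ elements, with $N$ large
in terms of $\alpha$ and $t$. Must $\A\cdot\A$ have $t+1$ elements in an
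interval of length $O_{\alpha,\epsilon}(t^{1+\epsilon})$?
\end{question}

\end{document}
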